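\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}[1]{\mbox{}\hfill Q.E.D.#1\medskip}
\newcommand{\step}[1]{\medskip\noindent(#1)\ }

\begin{document}

\title{Mutual Stationarity and Mixed Cofinalities at the $\aleph_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bounded patterns of cofinalities at the $\aleph_n$ whose mutual stationarity has the strength of exactly one measurable cardinal. This answers a question of \textsc{Adolf, Cox} and \textsc{Welch}, and a problem from the 2014 AIM list on descriptive inner model theory.

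For $f$ with values at most $l<\omega$, let $\MS(f)$ say that the sets $\aleph_n\cap\Cof(\omega_{f(n)})$, for $n>l$, are mutually stationary.

\textbf{Theorem:} \emph{Let $f$ be not eventually constant. Suppose that from some point on $f$ takes just two values, one of them $0$, and that either $0$ never occurs twice in succession, or the other value is $1$ and never occurs twice in succession. Then $\MS(f)$ can be forced from one measurable cardinal, and it implies that there is an inner model with one. For every other such $f$, $\MS(f)$ implies that there is an inner model with infinitely many measurables of Mitchell order at least $\omega_1$.}
\end{abstract}

\section{Introduction}

This paper concerns the cofinalities of the ordinals $\sup(X\cap\aleph_n)$, where $X$ is an elementary substructure of some large structure. The question of which sequences of cofinalities can occur goes back to \textsc{Baumgartner} \cite{Ba} and \textsc{Magidor} \cite{Ma}. It is now usually put in terms of the \emph{mutual stationarity} of \textsc{Foreman} and \textsc{Magidor} \cite{FM}. We write $\Cof(\mu)$ for the class of ordinals of cofinality $\mu$, and fix $l$ with $1\le l<\omega$.

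\begin{definition}
A sequence $(S_n)_{l<n<\omega}$ with $S_n\subseteq\aleph_n$ is \emph{mutually stationary} if each structure in a countable language whose domain includes $\aleph_\omega$ has an elementary substructure, with domain $X$ say, such that $\sup(X\cap\aleph_n)\in S_n$ for every $n>l$.
\end{definition}

\begin{definition}
A \emph{pattern} is a function $f:\{n\mid l<n<\omega\}\to\{0,\dots,l\}$. We write $\MS(f)$ for the assertion that $(\aleph_n\cap\Cof(\omega_{f(n)}))_{l<n<\omega}$ is mutually stationary.
\end{definition}

For eventually constant $f$ this assertion is provable in ZFC. The first nontrivial case is also understood; see \cite{Ma} and the account in the introduction to \cite{ACW}.

\medskip\noindent\textbf{Theorem.} \emph{For the pattern $0,1,0,1,\dots$ the assertion $\MS(f)$ is equiconsistent with a measurable cardinal.}\medskip

Much more can be had from stronger hypotheses. \textsc{Shelah} obtained all patterns with values $0$ and $1$ from infinitely many supercompacts (\cite{CFM}, Section 6), and \textsc{Liu} and \textsc{Shelah} \cite{LS} obtained patterns with two uncountable cofinalities. Lower bounds are due to \textsc{Adolf, Cox} and \textsc{Welch} \cite{ACW} when all the cofinalities are uncountable, and to \textsc{Adolf} \cite{Ad} for patterns in which countable cofinality may recur.

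In the construction for the alternating pattern, the points of a Prikry sequence carry the uncountable cofinality and their successors carry countable cofinality. This leaves no room for two consecutive $1$'s. Accordingly it is asked in \cite{ACW} whether $\MS(f)$ can be forced from finitely many measurables for
\[ f_{011}=0,1,1,0,1,1,\dots\qquad\text{(beginning at $n=2$)}. \]
Problem 4 of \cite{AIM} asks for the consistency strength of $\MS(f_{100})$, where $f_{100}(n)$ is $1$ if $n\equiv1\pmod 3$ and is $0$ otherwise. We answer both questions by locating the dividing line for all patterns.

\begin{definition}\label{simple}
A pattern $f$ is \emph{simple} if there is a $c\le l$ such that for all but finitely many $n$ with $f(n)\ne c$:

(i) $f(n+1)=c$;

(ii) either $f(n)=0$, or $c=0$ and $f(n)=1$.
\end{definition}

\begin{theorem}\label{Main}
Let $f$ be a pattern which is not eventually constant.

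(a) If $\MS(f)$ holds, there is an inner model with a measurable cardinal.

(b) If $f$ is simple, GCH holds and there is a measurable cardinal, then $\MS(f)$ holds in a generic extension.

(c) If $f$ is not simple and $\MS(f)$ holds, there is an inner model with infinitely many measurable cardinals of Mitchell order at least $\omega_1$.
\end{theorem}

\begin{corollary}\label{Cor}
Each of $\MS(f_{011})$ and $\MS(f_{100})$ is equiconsistent with the existence of one measurable cardinal.
\end{corollary}

Thus no pattern has the strength of two measurables, or of any other finite number beyond one. We do not determine the exact strength of the patterns which are not simple.

Part (b) will follow from a stronger result, in which the sets at the exceptional coordinates are arbitrary.

\begin{theorem}\label{Forcing}
Assume GCH and let $\kappa$ be measurable. Let $A\subseteq\omega$ be infinite, with no two consecutive members. There is a generic extension in which $\kappa=\aleph_\omega$ and the following holds. Suppose that $c\le l$, that $S_n\subseteq\aleph_n$ is a stationary set of ordinals of cofinality at most $\omega_l$ for each $n>l$, and that for all but finitely many $n$:

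(i) if $n\notin A$ then $S_n=\aleph_n\cap\Cof(\omega_c)$;

(ii) if $n\in A$ then $S_n\subseteq\Cof(\omega)$, or $c=0$ and $S_n\subseteq\Cof(\omega_1)$.

\noindent Then $(S_n)_{l<n<\omega}$ is mutually stationary.
\end{theorem}

The case $c=0$ refines \textsc{Koepke}'s theorem \cite{Ko} on stationary sets of cofinality $\omega_1$ at every other $\aleph_n$. Like \cite{Ko}, we use Prikry forcing followed by L\'evy collapses; the use of Prikry forcing for mutual stationarity is due to \textsc{Cummings, Foreman} and \textsc{Magidor} \cite{CFM}. It is the case $c>0$ that answers the question of \cite{ACW}.

The lower bounds rest on an analysis taken from \textsc{Koepke} and \textsc{Welch} \cite{KW}. They coiterate the core model $K$ with its collapse under a substructure $X$. After an initial truncation, the $K$ side is an iteration of a small mouse. The preimage of $\aleph_n$ is then either singularised over an iterate of that mouse, or is the limit of a \emph{thread} of images of one critical point. In \cite{KW} threads are ruled out, and the first alternative is used to bound the order types of square sequences.

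We keep both alternatives. The first always produces the same cofinality, and this is the $c$ of Definition \ref{simple}. The second accounts for the exceptional values, and covering restricts where threads can lie and how long they can be. For the converse we start with a substructure having cofinality $\omega_c$ everywhere, and insert by hand sequences of indiscernibles, which resemble threads and which we call by the same name.

Part (a) of Theorem \ref{Main} is essentially Magidor's. Part (c) overlaps with \cite{ACW} and \cite{Ad}, and we claim no priority for the instances covered there. We prove both parts in full, since it is their match with (b) that gives the classification.

We quote two covering theorems, due to \textsc{Mitchell} (see \cite{Mi}) and to \textsc{Dodd} and \textsc{Jensen} \cite{DJ} respectively.

\begin{theorem}[Covering]\label{Cov}
(i) Suppose that no inner model has a cardinal with $o(\kappa)=\kappa^{++}$. If $\alpha>\omega_2$ is regular in $K$ and $\cf(\alpha)<|\alpha|$, then $\alpha$ is measurable in $K$. If moreover $\cf(\alpha)>\omega$, then $o^K(\alpha)\ge\cf(\alpha)$.

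(ii) Suppose that no inner model has a measurable cardinal. Then every countable set of ordinals is included in a set $Y\in K$ with $|Y|\le\aleph_1$.
\end{theorem}

Our reference for mice and for $K$ is \cite{Z}. Section 2 collects some lemmas on hulls and iterations. Section 3 contains the forcing argument and uses no fine structure. The lower bounds are in Section 4, which can be read independently of Section 3.

\section{Prerequisites on hulls and mice}

Let $\chi$ be a large regular cardinal. If $X\prec H_\chi$ and $I\subseteq\eta$ for some ordinal $\eta\in X$, we set
\[ X(I)=\{F(u)\mid F\in X,\ u\in[I]^{<\omega}\cap\mathrm{dom}(F)\}. \]
Then $X\cup I\subseteq X(I)\prec H_\chi$. The next two lemmas are well known (cf.\ \cite{Ba}, \cite{FM}).

\begin{lemma}\label{sups}
If $\lambda\in X$ is regular and $\lambda>\eta$, then $\sup(X(I)\cap\lambda)=\sup(X\cap\lambda)$.
\end{lemma}

\pf For $F\in X$ the ordinal $\sup(\lambda\cap F[[\eta]^{<\omega}])$ lies in $X\cap\lambda$. \qed{}

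\begin{lemma}\label{finite}
For $n>l$ let $S_n\subseteq\aleph_n$ be a stationary set of ordinals of cofinality at most $\omega_l$. Suppose that $\mathfrak A\in X\prec H_\chi$ and that $\sup(X\cap\aleph_n)\in S_n$ for all large $n$. Then there is such an $X$ with $\sup(X\cap\aleph_n)\in S_n$ for all $n>l$.
\end{lemma}

\pf Suppose that the requirement is met for all $n>m$, where $m>l$. Shrinking $X$, while keeping $\mathfrak A$ and a cofinal subset of each $X\cap\aleph_n$ for $n>m$, we may assume $|X|\le\aleph_l$. Then $X(\alpha)\cap\aleph_m=\alpha$ for club many $\alpha<\aleph_m$. Choose such an $\alpha$ in $S_m$. By Lemma \ref{sups}, $X(\alpha)$ meets the requirement for all $n\ge m$. Repeat this finitely often. \qed{}

For the rest of this section we assume that no inner model has a cardinal with $o(\kappa)=\kappa^{++}$. The extenders on our mice are then measures, and coiterations are linear. The total measures of $K$ on a cardinal $\kappa$ have indices bounded below $(\kappa^{++})^K$. We write $\rho^n_M$ for the ordinal height of the $n$'th reduct of $M$, and $M|\nu$ for the passive initial segment of height $\nu$.

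Let $(M_i,\pi_{ij})$ be a normal iteration with indices $\nu_i$ and critical points $\kappa_i$, and put $\varepsilon_i=\sup_{j<i}(\kappa_j+1)$. We use the following standard facts.

\medskip\noindent(I1) The $\kappa_i$ increase strictly, and there are only finitely many truncations. A subset of $\kappa_i$ which lies in a later model lies in $M_i$. If there is no truncation at $i$, the later models have exactly the same subsets of $\kappa_i$ as $M_i$.

\medskip\noindent(I2) If there has been a truncation before $i$, then $M_i$ has a projectum at most $\varepsilon_i$ and is sound above $\varepsilon_i$.

\medskip\noindent(I3) If there has been a truncation before the limit stage $\lambda$, then there are $i_0<\lambda$ and $n$ with the following properties. There is no truncation in $[i_0,\lambda)$. For $i_0\le i\le j<\lambda$ we have $\rho^{n+1}_{M_i}\le\kappa_{i_0}\le\kappa_i<\rho^n_{M_i}$, and $\pi_{ij}$ maps $\rho^n_{M_i}$ cofinally into $\rho^n_{M_j}$. If $\beta<\rho^n_{M_i}$ is regular in $M_i$, then $\pi_{ij}$ is continuous at $\beta$ unless $\pi_{ii'}(\beta)=\kappa_{i'}$ for some $i'\in[i,j)$.

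\begin{lemma}\label{cofinality}
Let $M$ be a mouse which is sound above the infinite ordinal $\varepsilon$. Suppose that $\rho^{n+1}_M\le\varepsilon<\beta<\rho^n_M$ and that $\beta$ is regular in $M$. Then $\cf(\beta)=\cf(\rho^n_M)$.
\end{lemma}

\pf The $n$'th reduct $H$ is the image of $D=\omega\times(\varepsilon\cup q)^{<\omega}$ under its $\Sigma_1$ Skolem function $h$, for some finite $q$. For $\xi<\rho^n_M$ let $h_\xi$ be the part of $h$ which is witnessed in the $\xi$'th level of the $S$-hierarchy of $H$. By amenability $h_\xi\in M$. Hence $g(\xi)=\sup(\beta\cap h_\xi[D])$ is less than $\beta$. The function $g:\rho^n_M\to\beta$ is weakly increasing and cofinal. \qed{}

\begin{lemma}\label{star}
Let $\sigma:N_0\to N$ come from an iteration without truncations of a mouse $N_0\models\mathrm{ZFC}^-$. For limit ordinals $\alpha\in N_0$ put $\alpha^*=\sup\sigma[\alpha]$.

(i) If $\alpha$ is singular in $N_0$, then $\alpha^*$ is singular in $N$.

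(ii) If $\alpha$ is regular in $N_0$, then $\alpha^*$ is regular in $N$. If $\alpha$ is a successor cardinal of $N_0$, then $\alpha^*=\sigma(\alpha)$.
\end{lemma}

\pf (i) Let $d\in N_0$ be cofinal in $\alpha$, of order type $\tau<\alpha$. Then $\sigma(d)\cap\alpha^*$ is cofinal in $\alpha^*$ and has order type at most $\sigma(\tau)<\alpha^*$.

(ii) Let the iteration be $(N_i,\sigma_{ij})$. We show by induction that $\alpha_i=\sup\sigma_{0i}[\alpha]$ is regular in $N_i$. If $\alpha_i$ is the critical point at stage $i$, then $\alpha_{i+1}=\alpha_i$, and this stays regular. Otherwise $\alpha_{i+1}=\sigma_{i,i+1}(\alpha_i)$. Let $j$ be a limit. The ordinals $\sigma_{ij}(\alpha_i)$ decrease weakly with $i$, and strictly at each stage of the first kind. So there are only finitely many such stages, and $\alpha_j=\sigma_{ij}(\alpha_i)$ for large $i<j$. For a successor cardinal there are no stages of the first kind. \qed{}

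\section{Mixed cofinalities from one measurable}

In this section we prove Theorem \ref{Forcing}. Let $U$ be a normal measure on $\kappa$. Discarding finitely many members of $A$, we may enumerate it as $a_0<a_1<\cdots$ with $a_0\ge l+2$. Let $\vec\kappa=\langle\kappa_k\mid k<\omega\rangle$ be a Prikry sequence for $U$ consisting of inaccessibles, and put $W=V[\vec\kappa]$. Recall that $V$ and $W$ have the same $V_\kappa$. Set
\[ \lambda_0=\aleph_{a_0-1},\qquad \lambda_{k+1}=\kappa_k^{+(a_{k+1}-a_k-1)}. \]
Since $A$ has no consecutive members, $\lambda_{k+1}\ge\kappa_k^+$.

In $W$ let $\PP$ be the full support product of the collapses $\Col(\lambda_k,{<}\kappa_k)$. We factor it as $\PP^{\le k}\times\PP^{>k}$. The first factor has size $\kappa_k$ and the $\kappa_k$-c.c., and the second is ${<}\lambda_{k+1}$-closed. Let $G$ be $\PP$-generic over $W$. In $W[G]$ we have $\kappa_k=\aleph_{a_k}$, and the remaining $\aleph_n$ above $\kappa_0$ are the $W$-cardinals in the intervals $(\kappa_k,\lambda_{k+1}]$. No $\omega_l$-sequences of elements of $W$ are added. We shall show that $W[G]$ is as required.

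For $D\subseteq\PP$ and $r\in\PP^{>k}$ write $D^r=\{e\in\PP^{\le k}\mid(e,r)\in D\}$.

\begin{lemma}\label{sections}
In $W$, given $\kappa_k$ many dense open sets $D\subseteq\PP$, there are densely many $r\in\PP^{>k}$ such that all the sets $D^r$ are dense open in $\PP^{\le k}$.
\end{lemma}

\pf There are $\kappa_k$ pairs $(D,e)$ with $e\in\PP^{\le k}$. Treat them in turn, extending $r$ so that $(e',r)\in D$ for some $e'\le e$. The closure of $\PP^{>k}$ provides lower bounds. \qed{}

For $M\prec H_\chi^W$ with $\PP\in M$, we say that $G$ is \emph{$M$-generic} if $G\cap M$ meets every dense open subset of $\PP$ in $M$. In that case $M[G]\prec H_\chi^{W[G]}$, and $M[G]$ has the same ordinals as $M$.

Fix $c$ and $(S_n)$ as in the theorem, and a structure $\mathfrak A\in W[G]$ with name $\dot{\mathfrak A}\in W$. Put $\mu=\omega_c$. Given $p\in\PP$, use GCH to choose in $V$ some $N_0\prec H_\chi^V$ of size $\mu$, closed under sequences of length less than $\mu$, which contains $U$ and Prikry names for $p$, $\PP$ and $\dot{\mathfrak A}$. Let
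\[ N=N_0[\vec\kappa]\prec H_\chi^W. \]
A sequence in $W$ of fewer than $\mu$ names from $N_0$ is in $V$, because no bounded subsets of $\kappa$ have been added. So it is in $N_0$. Hence $N$ is closed in $W$ under sequences of length less than $\mu$. The same is then true of $N(J)$ for finite $J\subseteq\kappa$, since its elements all have the form $F(J)$ with $F\in N$.

By this closure there is a descending $\mu$-sequence in $N\cap\PP$, starting with $p$, which meets all the dense open sets in $N$. A lower bound forces that the generic filter is $N$-generic. By density we may therefore fix $N_0$ and $N$ so that $G$ \emph{is $N$-generic}. Note also that
\begin{equation}\label{default}
\cf(\sup(N\cap\lambda))=\mu\quad\text{for each $W$-regular $\lambda\in N$ with $\lambda>\mu$.}
\end{equation}

Let $B=\bigcap(U\cap N_0)$. Then $B\in U$, and $B$ consists of inaccessibles. Choose $k_0$ so that for $k\ge k_0$ we have $\kappa_k\in B$ and $B\cap\kappa_k$ is unbounded in $\kappa_k$. For $k>k_0$ the $k$'th \emph{block} is $B_k=B\cap(\kappa_{k-1},\kappa_k)$. The threads will be chosen from the blocks.

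\begin{lemma}\label{indisc}
Let $I\subseteq\bigcup_{k>k_0}B_k$ and $Z=I\cup\ran(\vec\kappa)$. Let $\xi\in B$ be above $\kappa_{k_0}$, and put $\xi'=\min(Z\setminus\xi)$. Then
\[ N(I)\cap V_{\xi'}=N_0(Z\cap\xi)\cap V_\kappa\subseteq V_\xi. \]
\end{lemma}

\pf Let $h\in N_0$. The set of $\gamma<\kappa$ such that $h[[\gamma]^{<\omega}]\cap V_\kappa\subseteq V_\gamma$ belongs to $U\cap N_0$, and so contains $\xi$. Since $N_0\cup Z\subseteq N(I)$, it follows that the middle set is included in $N(I)\cap V_\xi$.

Conversely let $x=F(w)\in V_{\xi'}$, where $w\in[I]^{<\omega}$ and $F$ has the Prikry name $\dot F\in N_0$. For finite $w'\subseteq\kappa$ and a stem $s$, put $g(w',s)=y$ if $y\in V_\kappa$ and some condition with stem $s$ forces $\dot F(\check w')=\check y$. Conditions with the same stem are compatible, so $g$ is a partial function. It lies in $N_0$, and $x=g(w,\vec\kappa{\upharpoonright}m)$ for some $m$.

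Rearranging the arguments, and adding $\xi'$ as a dummy argument if necessary, we obtain $x=g'(u,v)$. Here $g'\in N_0$, $u\subseteq Z\cap\xi$ and $v\subseteq Z\setminus\xi\subseteq B$ are finite, and $\min v=\xi'$. By Rowbottom's theorem and normality, for each finite $u'\subseteq\kappa$ there are a set $C_{u'}\in U$ and a value $h(u')$ such that
\[ v'\in[C_{u'}]^{|v|}\ \wedge\ g'(u',v')\in V_{\min v'}\ \longrightarrow\ g'(u',v')=h(u'). \]
We may take $h$ and the family $(C_{u'})$ in $N_0$. The diagonal intersection of this family is then in $U\cap N_0$, and so includes $B$. As $v$ lies above $u$, we have $v\subseteq C_u$. Hence $x=h(u)$. \qed{}

\begin{corollary}\label{endext}
Let $k\ge k_0$, let $I$ be included in the union of the blocks $B_j$ with $j\le k$, and let $I'$ be included in the union of those with $j>k$.

(i) If $k>k_0$ and $\gamma\in B_k$ lies above all members of $I$, then
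\[ N(I\cup\{\gamma\})\cap V_\gamma=N(I)\cap V_{\kappa_k}. \]

(ii) $N(I\cup I')\cap V_\xi=N(I)\cap V_\xi$, where $\xi=\min B_{k+1}>\lambda_{k+1}$.
\end{corollary}

\pf Apply the lemma to both sides, with $\xi=\gamma$ in (i) and with the stated $\xi$ in (ii). \qed{}

Call a set $I\subseteq\bigcup_{k>k_0}B_k$ of size at most $\omega_1$ \emph{good} if $G$ is $N(I)$-generic. Any such set is in $W$. The empty set is good, and goodness is preserved by unions of chains of length at most $\omega_1$. The next lemma lengthens a thread by one point. Its proof is a version of the usual lifting of an ultrapower map through a L\'evy collapse.

\begin{lemma}\label{onestep}
Let $J\subseteq B_k$ be good. Suppose that $J$ is finite, or that $\mu=\omega$ and $J$ is countable. Then $J\cup\{\gamma\}$ is good for unboundedly many $\gamma\in B_k$.
\end{lemma}

\pf Let $M=N(J)$ and $g=G\cap M$. Since $|M|=\mu$, we have $g\in W$, and $g$ has a lower bound in $G$. Work in $W$. Let $p$ be any lower bound of $g$, and let $\gamma\in B_k$ be any point above $J$ with $p(k)\in V_\gamma$. By density it is enough to find $q\le p$ which forces that the generic filter is $M'$-generic, where $M'=N(J\cup\{\gamma\})$. Note that $M'=\{F(\gamma)\mid F\in M\}$, that $|M'|=\mu$, and that $M'$ is closed under sequences of length less than $\mu$.

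Write $\PP^{\le k}=\mathbb L\times\mathbb M$, where
\[ \mathbb L=\PP^{\le k-1}\times\Col(\lambda_k,{<}\gamma),\qquad \mathbb M=\Col(\lambda_k,[\gamma,\kappa_k)). \]
Let $g^-$ and $g^+$ be the projections of $g$ to $\PP^{\le k}$ and $\PP^{>k}$. By Corollary \ref{endext}(i), $g^-\subseteq M\cap V_{\kappa_k}\subseteq V_\gamma$. So we may regard $g^-$ as a subset of $\mathbb L$.

\step{1}\emph{$g^-$ meets every dense open $D\subseteq\mathbb L$ with $D\in M'$.}

Proof: Let $Y\in M'$ be a maximal antichain of $\mathbb L$ included in $D$. As $\gamma$ is inaccessible, $\mathbb L$ has the $\gamma$-c.c. So $Y\in M'\cap V_\gamma\subseteq M$. Since $Y$ is also a maximal antichain of $\PP^{\le k}$, some member of $g^-$ extends a member of $Y$. \qed{(1)}

\step{2}\emph{There is a descending sequence $\langle m_\zeta\mid\zeta<\mu\rangle$ in $\mathbb M\cap M'$ such that every dense open $E\subseteq\mathbb L\times\mathbb M$ in $M'$ contains some $(e,m_\zeta)$ with $e\in g^-$.}

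Proof: List these sets as $\langle E_\zeta\mid\zeta<\mu\rangle$. Given $m_\zeta$, the set
\[ \{e\in\mathbb L\mid\exists m\le m_\zeta\ (e,m)\in E_\zeta\} \]
is dense open and belongs to $M'$. By (1) it contains some $e\in g^-$. Let $m_{\zeta+1}\in M'$ be a witness for this $e$. At limits take unions, which are in $M'$ by its closure. \qed{(2)}

The $\mathbb M$-component of $p$ is trivial. Let $q$ result from replacing it by $\bigcup_{\zeta<\mu}m_\zeta$, which is a condition because $\mu<\lambda_k$.

Let $D\in M'$ be dense open in $\PP$. Write $D=F(\gamma)$, where $F\in M$ and $F(\xi)$ is dense open for every $\xi<\kappa_k$. Apply Lemma \ref{sections} to the family $F$. The resulting dense set is in $M$, so there is an $r\in g^+$ such that $D^r$ is dense open. As $D^r\in M'$, (2) gives $(e,m_\zeta)\in D^r$ with $e\in g^-$. Then $(e,m_\zeta,r)$ belongs to $D\cap M'$, and $q$ extends it. \qed{}

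When $\mu>\omega$, the model loses its closure as soon as one whole thread has been inserted. Lemma \ref{onestep} can then no longer be applied to it. The following lemma removes this obstacle: the threads can be chosen separately in the different blocks.

\begin{lemma}\label{indep}
Let $I\subseteq\kappa_k$ and $I'\subseteq\kappa\setminus\kappa_k$ be good, where $k>k_0$. Then $I\cup I'$ is good.
\end{lemma}

\pf Let $D\in N(I\cup I')$ be dense open. Write $D=F(u)$, where $u\in[I]^{<\omega}$, $F\in N(I')$, and $F(v)$ is dense open for all $v\in[\kappa_k]^{<\omega}$. By Lemma \ref{sections} and the goodness of $I'$, some member of $G\cap N(I')$ has an upper part $r$ such that every $F(v)^r$ is dense open.

The function $v\mapsto F(v)^r$ lies in $N(I')\cap V_{\kappa_k+\omega}$, and hence in $N$ by Corollary \ref{endext}(ii). Therefore $D^r=F(u)^r\in N(I)$. Since $I$ is good, some member of $G\cap N(I)$ has a lower part $e\in D^r$. Now $(e,r)\in G\cap D\cap N(I\cup I')$. \qed{}

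\noindent\textbf{Proof of Theorem \ref{Forcing}:} Work in $W[G]$. Increasing $k_0$, assume that (i) and (ii) of the theorem hold for all $n>a_{k_0}$.

Fix $k>k_0$. For $J$ as in Lemma \ref{onestep} and $\beta<\kappa_k$, let $s(J,\beta)$ be the least $\gamma\in B_k$ above $\beta$ and above $J$ such that $J\cup\{\gamma\}$ is good. Each $\beta<\kappa_k$ has fewer than $\kappa_k$ countable subsets, since $\kappa_k$ is inaccessible in $W$ and $\PP$ adds no such subsets. Hence there are club many $\alpha<\kappa_k$ such that $s(J,\beta)<\alpha$ whenever $J\subseteq\beta<\alpha$ and $s(J,\beta)$ is defined.

Choose such an $\alpha_k$ in $S_{a_k}$. Iterating $s$, we build a set $I_k\subseteq B_k$ which is cofinal in $\alpha_k$, has order type $\cf(\alpha_k)$, and has all its initial segments good. This is possible because either $\cf(\alpha_k)=\omega$ and the proper initial segments are finite, or $\cf(\alpha_k)=\omega_1$, $\mu=\omega$ and they are countable.

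Let $I=\bigcup_{k>k_0}I_k$ and $X=N(I)$. By Lemma \ref{indep} and induction, each $I\cap\kappa_k$ is good. So $I$ is good. We now compute the suprema.

If $k\ge k_0$ and $\lambda\in(\kappa_k,\lambda_{k+1}]$ is a cardinal, then Corollary \ref{endext}(ii) and Lemma \ref{sups} give
\[ \sup(X\cap\lambda)=\sup(N(I\cap\kappa_k)\cap\lambda)=\sup(N\cap\lambda). \]
By equation (\ref{default}) this has cofinality $\omega_c$.

If $k>k_0$, the same two results give $\sup(X\cap\kappa_k)=\sup(N(I_k)\cap\kappa_k)$. An ordinal in $N(I_k)\cap\kappa_k$ lies in $N(J)$ for some proper initial segment $J$ of $I_k$. By Corollary \ref{endext}(i) it is below the next point of $I_k$. Hence $\sup(X\cap\kappa_k)=\alpha_k\in S_{a_k}$.

Finally $\mathfrak A\in X[G]\prec H_\chi^{W[G]}$, and $X[G]$ has the same ordinals as $X$. So $\sup(X[G]\cap\aleph_n)\in S_n$ for all $n>a_{k_0}$. Lemma \ref{finite} takes care of the remaining $n$. \qed{(Theorem \ref{Forcing})}

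\section{Obtaining measures from a pattern}

We now show that, short of measures of order $\omega_1$, no further patterns occur. Claims (3), (4) and (7) below develop steps (1), (3) and (4) in the proof of Theorem 4.2 of \cite{KW}. There the collapsed model is shown not to move in the coiteration, by an argument that needs uncountable cofinalities. We let it move, and use Lemma \ref{star} instead.

\begin{theorem}\label{Lower}
Assume that no inner model has a cardinal with $o(\kappa)=\kappa^{++}$, and that $\MS(f)$ holds. Then there is a $c\le l$ such that for all sufficiently large $n$ with $f(n)\ne c$:

(i) $f(n+1)=c$;

(ii) either $f(n)=0$, or $c=0$ and $f(n)=1$, or $o^K(\alpha)\ge\omega_1$ for some $\alpha\in(\aleph_{n-1},\aleph_n)$.

\noindent If no inner model has a measurable cardinal, then $f(n)=c$ for all sufficiently large $n$.
\end{theorem}

\pf Put $m=l+2$ and $\Theta=(\aleph_\omega^+)^K$. Use $\MS(f)$, shrink the substructure as in Lemma \ref{finite}, and apply Lemma \ref{sups}. We obtain $X\prec H_\chi$ with $K|\Theta\in X$, $\aleph_m\subseteq X$ and $|X|=\aleph_m$, such that
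\[ \cf(\sup(X\cap\aleph_n))=\omega_{f(n)}\quad\text{for all }n>m. \]
Let $\pi:\Kb\to K|\Theta$ be the inverse of the transitive collapse of $X\cap K|\Theta$. Put $\beta_n=\pi^{-1}(\aleph_n)$ for $n\le\omega$. The critical point of $\pi$ is $\delta=\beta_{m+1}=X\cap\aleph_{m+1}$, and $\Kb|\delta=K|\delta$.

\step{1}\emph{Let $\gamma<\beta_\omega$. If $\cf(\pi(\gamma))=\aleph_n$ with $n>m$, then $\cf(\gamma)=\omega_{f(n)}$. If $\cf(\pi(\gamma))=\omega$, then $\cf(\gamma)=\omega$ and $\pi$ is continuous at $\gamma$.}

Proof: $X$ contains an increasing cofinal map from $\cf(\pi(\gamma))$ to $\pi(\gamma)$. \qed{(1)}

If $\delta$ is a successor cardinal of $\Kb$, let $\zeta$ be its cardinal predecessor there. Otherwise let $\zeta=\delta$.

\step{2}$\Pow(\zeta)\cap K\ne\Pow(\zeta)\cap\Kb$.

Proof: Let $\eta=(\zeta^+)^{\Kb}$. Then $\pi(\eta)$ is $\aleph_{m+1}$ or $(\aleph_{m+1}^+)^K$. By Theorem \ref{Cov}(i) its cofinality is $\aleph_{m+1}$ or $\aleph_{m+2}$. So (1) gives $\cf(\eta)\le\omega_l<\aleph_m=|\eta|$. By the same theorem, $\eta$ is not a successor cardinal of $K$. \qed{(2)}

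Coiterate $K$ with $\Kb$. Since $K$ is universal, the $\Kb$ side has no truncation. It yields a map $\sigma:\Kb\to N$, where $N$ is an initial segment of the last model on the $K$ side. Omitting the stages at which $K$ does not move, write the $K$ side as $(M_i,\pi_{ij})_{i\le j\le\theta}$, with indices $\nu_i$ and critical points $\kappa_i$. We have $M_i|\nu_i=N|\nu_i$.

All indices used on either side are at least $\delta$. The total measures of $\Kb$ on a cardinal below $\zeta$ have indices below $\delta$. Hence the critical points on the $\Kb$ side are at least $\zeta$, and $\Pow(\zeta)\cap N=\Pow(\zeta)\cap\Kb$.

\step{3}\emph{If $\theta>0$, the first step on the $K$ side is a truncation.}

Proof: Suppose that the first measure is total on $K$. Assume first that $\kappa_0<\zeta$. The cardinals of $\Kb$ below $\delta$ are fixed by $\pi$ and so are cardinals of $K$. It follows that $(\kappa_0^{++})^K\le\aleph_{m+1}$. The supremum of the indices of total measures on $\kappa_0$ then lies in $X\cap\aleph_{m+1}=\delta$. This contradicts $\nu_0\ge\delta$.

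So $\kappa_0\ge\zeta$. Then $\Pow(\zeta)\cap K\subseteq K|\nu_0\subseteq N$. Conversely $\Pow(\zeta)\cap N\subseteq M_\theta$, and hence $\Pow(\zeta)\cap N\subseteq K$ by (I1). This contradicts (2). \qed{(3)}

Let $\Omega=\sup\sigma[\beta_\omega]$, which is a limit of cardinals of $N$. Let $\lambda$ be least such that $\lambda=\theta$ or $\kappa_\lambda\ge\Omega$. Then $M_\lambda|\Omega=N|\Omega$. We say that $\beta$ is the \emph{limit of a thread} if for some limit ordinal $i<\lambda$ the set
\[ \{\kappa_j\mid j<i,\ \pi_{ji}(\kappa_j)=\beta\} \]
has a final segment which is closed and unbounded in $\beta$ and consists of regular cardinals of $N$.

\step{4}\emph{There is a regular $\mu$ such that every sufficiently large $\beta<\Omega$ which is regular in $N$ either has cofinality $\mu$ or is the limit of a thread.}

Proof: \emph{Case 1: $\varepsilon_\lambda<\Omega$.} Some initial segment of $M_\lambda$ of height at least $\Omega$ has a projectum below $\Omega$. If $\lambda>0$ then $M_\lambda$ itself does, by (3) and (I2). If $\lambda=0$ then $K|\Omega=N|\Omega$, so by (2) $K$ has a subset of $\zeta$ outside $K|\Omega$.

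Let $Q$ be the least such segment. It is sound above some ordinal below $\Omega$, and its bounded subsets of $\Omega$ are those of $N|\Omega$. Take $n$ with $\rho^{n+1}_Q<\Omega\le\rho^n_Q$. By Lemma \ref{cofinality}, every large $\beta<\Omega$ which is regular in $N$ has cofinality $\mu=\cf(\rho^n_Q)$.

\emph{Case 2: $\varepsilon_\lambda=\Omega$.} Then $\lambda$ is a limit. Take $i_0$ and $n$ as in (I3). The cofinality $\mu$ of $\rho^n_{M_i}$ is the same for all $i\in[i_0,\lambda)$. For such $i$ the models $M_i$ and $N$ have the same subsets of $\kappa_i$. In particular $\kappa_i$ is regular in $N$.

Let $\beta\in(\kappa_{i_0},\Omega)$ be regular in $N$, and let $i$ be least with $\kappa_i\ge\beta$. Then $\beta$ is regular in $M_i$ and $\beta<\rho^n_{M_i}$. If $\varepsilon_i<\beta$, then $\cf(\beta)=\mu$ by (I2) and Lemma \ref{cofinality}.

Otherwise $i$ is a limit and $\beta=\sup_{j<i}\kappa_j$. For large $j<i$ write $\beta=\pi_{ji}(\beta^j)$. Then $\beta^j$ is regular in $M_j$, and $\kappa_j\le\beta^j<\rho^n_{M_j}$. Let $J$ be the set of those $j\in[i_0,i)$ with $\beta^j=\kappa_j$.

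If $J$ is bounded in $i$, take a large $j<i$ beyond it. By (I3), $\pi_{ji}$ is continuous at $\beta^j$. As $\beta^j>\kappa_j\ge\varepsilon_j$, Lemma \ref{cofinality} applied to $M_j$ gives $\cf(\beta)=\cf(\beta^j)=\mu$.

Suppose that $J$ is unbounded in $i$, and let $j'<i$ be a limit point of $J$. Every ordinal below $\beta^{j'}$ is the image of an ordinal below $\kappa_j$ for some $j\in J\cap j'$, and so is fixed by $\pi_{jj'}$. Hence $\beta^{j'}=\sup_{j\in J\cap j'}\kappa_j\le\kappa_{j'}$. It follows that $j'\in J$ and that $\kappa_{j'}$ is this supremum. So $\beta$ is the limit of a thread. \qed{(4)}

\step{5}\emph{Let $\beta<\beta_\omega$ be sufficiently large and regular in $\Kb$, with $\cf(\beta)\ne\mu$. Then $\beta$ is a limit cardinal of $\Kb$. If $\cf(\beta)>\omega$, the regular cardinals of $\Kb$ include a club in $\beta$.}

Proof: By Lemma \ref{star}(ii), $\beta^*=\sup\sigma[\beta]$ is regular in $N$. It has the same cofinality as $\beta$, so by (4) it is the limit of a thread. Thus it is not a successor cardinal of $N$, and by Lemma \ref{star}(ii) again $\beta$ is not one of $\Kb$. If $\cf(\beta)>\omega$, then for club many $\alpha<\beta$ the ordinal $\alpha^*$ lies on the thread and is regular in $N$. By Lemma \ref{star}(i) these $\alpha$ are regular in $\Kb$. \qed{(5)}

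\step{6}\emph{$\mu=\omega_c$ for some $c\le l$, and for all large $n$ either $f(n)=c$ or $f(n+1)=c$.}

Proof: Let $\tau=(\aleph_n^+)^K$. For large $n$, (5) shows that $\pi^{-1}(\tau)$ has cofinality $\mu$. Either $\tau=\aleph_{n+1}$, or $\cf(\tau)=\aleph_n$ by Theorem \ref{Cov}(i). By (1), $\mu$ is $\omega_{f(n+1)}$ in the first case and $\omega_{f(n)}$ in the second. \qed{(6)}

This proves (i). The next claim is (ii).

\step{7}\emph{Let $n$ be large, with $f(n)\notin\{0,c\}$. Suppose that no $\alpha\in(\aleph_{n-1},\aleph_n)$ has $o^K(\alpha)\ge\omega_1$. Then $c=0$ and $f(n)=1$.}

Proof: By (6), $f(n-1)=c$. By (5) there is a club $C$ in $\beta_n$, lying above $\beta_{n-1}$, which consists of regular cardinals of $\Kb$. By Theorem \ref{Cov}(i), every $K$-regular $\alpha\in(\aleph_{n-1},\aleph_n)$ has cofinality $\omega$ or $\aleph_{n-1}$. So by (1), each $\gamma\in C$ either has cofinality $\omega_c$, or has cofinality $\omega$ and is a continuity point of $\pi$.

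If $c=0$, then $C$ has no point of cofinality $\omega_1$. Hence $\cf(\beta_n)=\omega_1$, that is, $f(n)=1$.

Suppose that $c>0$. Let $\langle\gamma_\xi\mid\xi<\omega_1\rangle$ enumerate the first $\omega_1$ points of $C$. For limit $\xi$ we have $\cf(\gamma_\xi)=\omega\ne\omega_c$, so $\pi$ is continuous at $\gamma_\xi$. Thus the $\pi(\gamma_\xi)$ form a club of $K$-regular cardinals in their supremum $\alpha\in(\aleph_{n-1},\aleph_n)$. Since $\cf(\alpha)=\omega_1$, the ordinal $\alpha$ is singular in $K$. Take a club $D\subseteq\alpha$ in $K$ whose order type is less than its least element. All limit points of $D$ are singular in $K$, and one of them is some $\pi(\gamma_\xi)$. This is a contradiction. \qed{(7)}

\step{8}\emph{If no inner model has a measurable cardinal, then $f(n)=c$ for all large $n$.}

Proof: Now $\Kb$ has no total measures. So $\sigma$ is the identity, $N=\Kb$ and $\Omega=\beta_\omega$. Suppose that $f(n)\ne c$ for infinitely many $n$. Then Case 2 of (4) holds, and for all large such $n$ the ordinal $\beta_n$ is the limit of a thread.

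A mouse with two total measures would yield an inner model with a measurable, by iterating the later measure through the ordinals. So each $M_j$ has at most one, and $\pi_{ji}(\kappa_j)=\kappa_i$ whenever $i_0\le j\le i<\lambda$. Consequently, for arbitrarily large $n$, there is an $i\in[i_0,\lambda)$ with $\beta_n=\kappa_i$.

By Theorem \ref{Cov}(ii) and elementarity, some $Y\in K\cap X$ with $Y\subseteq\aleph_\omega$ and $|Y|\le\aleph_1$ contains every $\aleph_n$. Let $e\in\Kb$ be the increasing enumeration of $\pi^{-1}(Y)$. Its domain is an ordinal below $\omega_2$, and its range contains every $\beta_n$. As $e$ is coded by a subset of $\beta_\omega$, it lies in $M_\lambda$ by (I1). Choose $j\in[i_0,\lambda)$ with $\kappa_j>\omega_2$ and $e\in\ran(\pi_{j\lambda})$. Then every $\beta_n$ is in $\ran(\pi_{j\lambda})$. But $\kappa_i\notin\ran(\pi_{j\lambda})$ for $j\le i<\lambda$, a contradiction. \qed{(8) and Theorem \ref{Lower}}

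It remains to assemble Theorem \ref{Main}. An inner model with $o(\kappa)=\kappa^{++}$ has infinitely many measurables of order at least its $\omega_1$, so for (a) and (c) we may assume that there is no such model. Then (a) is the last clause of Theorem \ref{Lower}. If $f$ is not simple, the third alternative of Theorem \ref{Lower}(ii) must hold for infinitely many $n$, and this gives (c). For (b), let $c$ witness that $f$ is simple, and apply Theorem \ref{Forcing} with $A$ a suitable final segment of $\{n\mid f(n)\ne c\}$.

Finally, $f_{011}$ is simple with $c=1$, and $f_{100}$ is simple with $c=0$. Since $L[U]$ satisfies GCH, Corollary \ref{Cor} follows from (a) and (b).

\end{document}
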